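\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv} \DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem} \newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition} \newtheorem*{cor}{Corollary}
\newcommand{\Zp}{\mathbb{Z}_p} \newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}} \newcommand{\N}{\mathbf{N}}
\newcommand{\sH}{\mathsf{H}} \newcommand{\sC}{\mathsf{C}}
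\newcommand{\sX}{\mathsf{X}}
\newcommand{\fl}{\mathfrak{l}} \newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}} \newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title{Completely faithful Selmer groups in families of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field which is ordinary above $p$ and has no extra endomorphisms, and suppose that $A[p]$ is absolutely irreducible. We prove that for $100\%$ of the twists of $A$ by characters of order $p$, the dual Selmer group over the $p$-division tower of $A$ is a torsion Iwasawa module whose $p$-torsionfree quotient has no central torsion. For elliptic curves this quotient is completely faithful. Nothing is assumed about cyclotomic Selmer groups or $\mu$-invariants. The proof rests on a Littlewood--Offord inequality over the skewfield of fractions of a mod $p$ Iwasawa algebra.
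\end{abstract}
\maketitle

\section{Introduction}

\subsection{Division towers}
Let $p$ be any prime, let $F$ be a number field and let $A/F$ be an abelian variety with $\End_{\overline F}(A)=\mathbb Z$, for instance an elliptic curve without complex multiplication. Put $F_\infty=F(A[p^\infty])$, $G=\Gal(F_\infty/F)$ and $d=\dim G$. The group $G$ has an open subgroup $G_0=U\times Z_0$, where $U$ is uniform with semisimple Lie algebra and $Z_0\cong\Zp$ is central; see \S\ref{Group}. The words \emph{torsion} and \emph{pseudo-null} refer by default to the Iwasawa algebra $\Lambda_{G_0}=\Zp[[G_0]]$. We write $q$ for the functor to the quotient category of finitely generated modules by pseudo-null ones. An object of this category is \emph{completely faithful} if every module representing a non-zero subquotient of it has zero annihilator.

For an abelian variety $B/F$, let $X(B/F_\infty)$ be the Pontryagin dual of the $p^\infty$-Selmer group of $B$ over $F_\infty$, and let $Y(B/F_\infty)$ be its quotient by its $p$-primary submodule.

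\subsection{Two questions}
Suppose that $A$ is ordinary above $p$. Two basic questions about these modules are open.
\begin{itemize}
\item Is $X(A/F_\infty)$ torsion?
\item Is it torsionfree over $\Lambda_{Z_0}$, and is $q(X(A/F_\infty))$ completely faithful?
\end{itemize}
The first goes back to Harris \cite{H}. Coates and Howson \cite{CH} answered it for elliptic curves when $G$ is pro-$p$ and the cyclotomic dual Selmer group is finitely generated over $\Zp$.

The second was raised for elliptic curves by Coates, Schneider and Sujatha \cite{CSS}. Lim \cite{L} posed it for $Y$ in place of $X$, which separates it from the vanishing of the $\mu$-invariant. Ardakov \cite{A} proved that its two halves are equivalent, and observed that central torsion had not been excluded in any example. Backhausz and Z\'abr\'adi \cite{BZ} then obtained complete faithfulness for certain Selmer modules of rank one over the Iwasawa algebra of the semisimple factor, with an example in which the tower comes from a second curve. All of these results start from a finiteness hypothesis on a Selmer group.

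\subsection{Twists}\label{Main}
Let $\cX=\Hom(G_F,\mathbb Z/p\mathbb Z)$, and let $\cX(x)$ be the set of characters whose conductor has norm at most $x$. Densities in $\cX$ are taken along the sets $\cX(x)$, and \emph{almost all} means outside a set of density zero. A non-zero $\chi\in\cX$ cuts out a cyclic extension $L_\chi/F$. We put
\[A^\chi=\ker(\mathrm{Res}_{L_\chi/F}A\to A),\qquad X_\chi=X(A^\chi/F_\infty),\qquad Y_\chi=Y(A^\chi/F_\infty).\]
When $p=2$ the $A^\chi$ are the quadratic twists of $A$.

\begin{thm}
Suppose that $A$ has potentially good ordinary reduction at every place above $p$, and that $A[p]$ is an absolutely irreducible $G_F$-module. Then for almost all $\chi\in\cX$:
\begin{enumerate}[{(}a{)}]
\item $X_\chi$ is torsion;
\item $Y_\chi$ is torsionfree over $\Lambda_{Z_0}$ and is not pseudo-null;
\item if $A$ is an elliptic curve, $q(Y_\chi)$ is non-zero and completely faithful.
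\end{enumerate}
\end{thm}

The proof is completed in \S\ref{Proof}. For a fixed elliptic curve without complex multiplication, the irreducibility hypothesis holds for all but finitely many $p$, by Serre's open image theorem.

The theorem does not settle the two questions for $A$ itself, and the tower is always that of $A$ rather than that of $A^\chi$. However, if $L_\chi\not\subseteq F_\infty$ then
\[X(A/L_\chi F_\infty)[1/p]\cong X(A/F_\infty)[1/p]\oplus X_\chi[1/p].\]
So the rank and the central torsion of $Y(A/F_\infty)$, whatever they are, do not grow in almost all cyclic extensions of $F$ of degree $p$.

\subsection{Mordell--Weil ranks}\label{Ranks}
Let $F_n=F(A[p^n])$, and let $K_n\subseteq F_n$ be the fixed field of the elements acting as scalars on $A[p^n]$. Their degrees grow like $p^{dn}$ and $p^{(d-1)n}$.

\begin{cor}
Under the hypotheses of Theorem \ref{Main}, almost all $\chi$ satisfy
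\[\rank A^\chi(F_n)=O_\chi(p^{(d-1)n})\quad\mbox{and}\quad\rank A^\chi(K_n)=O_\chi(p^{(d-2)n}).\]
\end{cor}

For example, take $p=2$ and the curve $y^2+xy=x^3+1$ over $\Q$. Almost every quadratic twist has rank $O(4^n)$ over the field of definition of all its cyclic subgroups of order $2^n$, a field whose degree grows like $8^n$.

\subsection{Centres of skewfields and anticoncentration}
All the twists are congruent to one another. After fixing a central character and localising, their first order variation is a square matrix $B_\chi$ over the skewfield of fractions $D$ of a mod $p$ Iwasawa algebra. Its size does not depend on $\chi$, and we show that it is almost always invertible. The difficulty is that $B_\chi$ is unbounded and that singularity over $D$ is not a polynomial condition. We compute the centre of $D$, deduce that $U$ satisfies no non-trivial multilinear identity in $D$, and obtain a bound on singular sums that is uniform in the constant term (Theorem \ref{LO}). A compactness argument then treats all central characters at once.

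Several ideas are borrowed. Controlling Selmer groups of twists by Frobenius elements follows Mazur and Rubin \cite{MR}. Governing fields and cubes of twists are central to Smith's work \cite{Sm}, and the complexes of \S\ref{Complex} are modelled on Nekov\'a\v r's \cite{N}. Proposition \ref{Ident} is in the spirit of Amitsur \cite{Am}. Lemma \ref{Wong} adapts the Wong sequences of \cite{IKQS}, and the binomial coefficient in Theorem \ref{LO} is that of Erd\H os \cite{E}.

\section{Preliminaries}
From now on we assume the hypotheses of Theorem \ref{Main}.

\subsection{The Galois group}\label{Group}
Let $T$ be the $p$-adic Tate module of the dual of $A$, so that $G\subseteq\GL(T)$ and $T/pT$ is absolutely irreducible. By Faltings \cite{F}, the Lie algebra of $G$ acts absolutely irreducibly on $T[1/p]$. As $\det G$ is infinite, this Lie algebra is $\fh\oplus\Qp$ with $\fh\neq0$ semisimple. The group $Z$ of scalars in $G$ is the centraliser of $\fh$. Write $Z=\Delta\times Z_0$ with $\Delta$ finite and $Z_0\cong\Zp$, and $\Lambda_{Z_0}=\Zp[[z]]$.

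Let $\fh_0=p^a(\fh\cap\End T)$ with $a$ large. For $m\geq2$ the groups $U_m=\exp(p^m\fh_0)$ are uniform normal subgroups of $G$ which meet $Z$ trivially, and $[U_m,U_m]\subseteq U_{2m}$. Put $U=U_2$ and $G_0=U\times Z_0$. Then $G_0$ acts trivially on $T/pT$ and on $\mu_p$. The fixed field $F^\dagger$ of $UZ$ is totally complex, because complex conjugations are not scalar. Let $n_0=[F^\dagger:F]$.

\subsection{A local ring}\label{Local}
Let $\zeta$ be a primitive $p$-th root of unity, $\cO=\Zp[\zeta]$ and $\pi=\zeta-1$. The set $\fS=\Lambda_{G_0}\setminus(p,z)$ is $G$-stable, and is an Ore set by \cite[Theorem G]{AB}. The ring $R=\cO[[G_0]]_\fS$ is a Noetherian local domain with maximal ideal $(\pi,z)$. The quotient $R/\pi R$ is a noncommutative discrete valuation ring with uniformiser $z$.

A \emph{point} is a local $\cO$-algebra map $\psi:\cO[[z]]\to\cO'$, where $\cO'$ is the ring of integers of a finite extension of $\Qp(\zeta)$. We write $\varpi$ for a uniformiser of $\cO'$ and $k$ for its residue field. Then $R_\psi=R\otimes_\psi\cO'$ is the discrete valuation ring $\cO'[[U]]_{(\varpi)}$.

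Let $\ell$ denote length, and let $f\in\cO[[z]]$ be a non-zero non-unit. If $N$ is a finitely generated $R$-module with $\ell(N/fN)<\infty$, put
\[h_f(N)=\ell(N/fN)-\ell(N[f]).\]
The $f$-power torsion submodule $N_0$ has finite length, since $N_0/fN_0$ embeds in $N/fN$. By the snake lemma, $h_f$ is defined and additive on the subquotients of $N$. It vanishes on modules of finite length, so $h_f(N)=h_f(N/N_0)\geq0$.

\begin{lem}
Let $N$ be a finitely generated $R$-module such that $N/\pi N$ has rank $\rho$ over $R/\pi R$. Let $\theta=z^e-\pi$ and suppose that $\ell(N/\theta N)\leq\rho e+c$, where $c<e$. Then $\ell(N/fN)<\infty$ for every irreducible distinguished $f\in\cO[z]$ with $\deg f>c$.
\end{lem}
\begin{proof}
Let $f$ be irreducible and distinguished with $\ell(N/fN)=\infty$. The largest $\pi$-torsionfree quotient $N_2$ of $N/fN$ is then non-zero. Now $(R/fR)[1/p]$ is a skewfield of dimension $\deg f$ over the skewfield of fractions of $\cO[[U]]$. So $N_2$ is free of rank at least $\deg f$ over $\cO[[U]]_{(\pi)}$, and
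\[h_\theta(N_2)=\ell(N_2/\theta N_2)\geq\ell(N_2/(\pi,z^e)N_2)\geq\min(e,\deg f).\]
The module $N$ also has a quotient $N_1=(R/\pi R)^\rho$. The cokernel of $N\to N_1\oplus N_2$ is killed by $\pi$ and $f$, so it has finite length. Hence $\rho e+c\geq h_\theta(N)\geq\rho e+\min(e,\deg f)$.
\end{proof}

\subsection{Families of characters}\label{Count}
Let $S$ be a finite set of places of $F$ such that the ring $\cO_{F,S}$ of $S$-integers has class number one. We require $S$ to contain the places above $p\infty$, the bad places of $A$, and two finite places $v_0,v_1\nmid p$. Call a prime $\fl\notin S$ \emph{exceptional} if its Frobenius has finite order in $G/Z$. A \emph{family} is the set of all $\chi\in\cX$ which are unramified at every exceptional prime and have prescribed restrictions to the decomposition groups $G_v$ for $v\in S$. There are finitely many families. Put $F'=F(\mu_p,(\cO_{F,S}^\times)^{1/p})$.

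\begin{lem}
\begin{enumerate}[{(}a{)}]
\item The upper density of the characters lying in no family tends to $0$ as $S$ increases.
\item If $\fl\notin S$ splits completely in $F'$, there is $\eta_\fl\in\cX$ of conductor $\fl$ which vanishes on $G_v$ for all $v\in S$. For finitely many such $\fl$, the events ``$\chi-\eta_\fl$ is unramified at $\fl$'' are independent, with densities $1/(\N\fl+p-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Wright \cite{W}, $|\cX(x)|\sim cx(\log x)^{b-1}$ with $c>0$ and $b=(p-1)/[F(\mu_p):F]$.

(a) The elements of finite order in $G/Z$ form the analytic subset $g^{n_0}=1$. It has empty interior, because an automorphism of finite order of $\fh$ has a non-zero fixed vector \cite{BM}. By Serre \cite[Th\'eor\`eme 10]{Se}, the number of exceptional primes of norm at most $x$ is therefore $O(x/(\log x)^{1+\alpha})$ for some $\alpha>0$. So the sum of $1/\N\fl$ over these primes converges.

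There are $O((p-1)^j)$ characters ramified at exactly $j$ given primes away from $p$, and none unless all these primes have norm $1$ modulo $p$. The usual estimate for sums of multiplicative functions shows that $O(|\cX(x)|/\N\fl)$ elements of $\cX(x)$ ramify at $\fl$, uniformly in $\fl$. This gives (a).

(b) The ray class group of $\cO_{F,S}$ modulo $\fl$ is $(\cO_{F,S}/\fl)^\times/\cO_{F,S}^\times$. It has a quotient of order $p$, which gives $\eta_\fl$. Given a finite set $L$ of such primes, we have $\cX=\cX^L\oplus\bigoplus_{\fl\in L}\Fp\eta_\fl$, where $\cX^L$ consists of the characters unramified on $L$. Conductors multiply in this decomposition. Hence for a further prime $\fl$,
\[|\cX^{L\cup\{\fl\}}(x)|=\sum_{j\geq0}(1-p)^j\,|\cX^L(x/\N\fl^j)|.\]
Since $\N\fl>p-1$, induction and dominated convergence show that $\cX^L$ has density $\prod_{\fl\in L}\N\fl/(\N\fl+p-1)$. The assertion follows.
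\end{proof}

By (a), it suffices to prove Theorem \ref{Main} for almost all $\chi$ in each family.

\section{Linear algebra over the skewfield}

\subsection{The valuation}\label{Val}
Let $k$ be a finite field of characteristic $p$. Fix a character $Z\to k^\times$ and put $\Omega=k[[G]]\otimes_{k[[Z]]}k$. Let $D$ be the skewfield of fractions of $k[[U]]$. The ring of fractions of $\Omega$ is
\[Q=\bigoplus_{h\in G/UZ}hD.\]
The graded ring of $k[[U]]$ with respect to its maximal ideal is a commutative polynomial ring \cite[Theorem 7.24]{DDMS}. So the order function extends to a $G$-invariant valuation $\nu$ on $D$, which topologises $Q$ and all finite dimensional $D$-spaces. Put $J_m=\{a\in D:\nu(a-1)\geq m\}$, a normal subgroup of $D^\times$ for $m\geq1$. Let $*$ be the involution of $D$ induced by inversion in $U$.

\begin{lem}
There are non-zero $y_m\in\Fp[U]$ with $y_m\to0$ such that $y_m^*$ and $a^{-1}y_ma$ lie in $y_mJ_m$ for all $a\in G\cup D^\times$.
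\end{lem}
\begin{proof}
The group $J_i/J_{i+1}$ is central in $D^\times/J_{i+1}$ and has exponent $p$. So elements congruent modulo $J_i$ have $p$-th powers congruent modulo $J_{i+1}$. Take $1\neq g\in U$ and $y=\prod_{h\in G/UZ}(h^{-1}gh-1)^2$. Then $y$, $y^*$ and $a^{-1}ya$ have the same symbol, and $y_m=y^{p^m}$ works.
\end{proof}

\subsection{The centre}\label{Centre}
The next result is a mod $p$ companion of \cite[Theorem 4.4]{A}. We give a direct proof, as we need it for all $p$ and $\fh$.

\begin{prop}
The centraliser of $U$ in $Q$ is $k$.
\end{prop}
\begin{proof}
Let $D_m$ be the skewfield of fractions of $k[[U_m]]$, with its own valuation $\nu_m$. If $g\in U_l\setminus U_{l+1}$ with $l\geq m$, then $\nu_m(g-1)=p^{l-m}$. Since $[U_m,U_m]\subseteq U_{2m}$, the Leibniz rule gives
\[\nu_m(ab-ba)\geq\nu_m(a)+\nu_m(b)+p^m-2\]
on $k[[U_m]]$, and hence on $D_m$.

Let $c\in Q$ centralise $U$, and let $xy$ be a non-zero component of $c$ in the decomposition $Q=\bigoplus_{x\in G/U_mZ}xD_m$. Then $xy$ centralises $U_m$. So for $g\in U_m$ we have $x^{-1}gx=ygy^{-1}$, and
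\[\nu_m(x^{-1}gx-g)=\nu_m\bigl(y(g-1)y^{-1}-(g-1)\bigr)\geq p^m-1>p^{m-1}.\]
Thus $x$ acts trivially on $U_m/U_{2m}\cong\fh_0/p^m\fh_0$. The compact group $G/Z$ acts faithfully on $\fh_0$, so for any given $l$ this forces $x\in U_lZ$ once $m$ is large. Hence $c\in\bigcap_lD_l$.

The symbol of a non-zero element of $D_l$ is a $p^{l-2}$-th power in the field of fractions of $\mathrm{gr}\,k[[U]]$. So every non-zero element of $\bigcap_lD_l$ has symbol in $k^\times$. Applying this to $c$ and to $c$ minus its symbol gives $c\in k$.
\end{proof}

\subsection{Identities}\label{Ident}
A \emph{monomial} is a function $U^j\to Q$ of the form
\[(g_1,\dots,g_j)\mapsto a_0\,g_{i_1}^{\pm1}\,a_1\cdots g_{i_j}^{\pm1}\,a_j,\]
where $a_i\in Q$ and each variable occurs once. Its \emph{type} consists of the order of the variables and the signs.

\begin{prop}
\begin{enumerate}[{(}a{)}]
\item The ring $Q$ is simple Artinian. If $\sum a_igb_i=0$ for all $g\in U$, then $\sum a_i\otimes b_i=0$ in $Q\otimes_kQ$.
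\item If a sum of monomials vanishes on $U^j$, then so does the sum of those of any one type.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Proposition \ref{Centre}, the $hD$ are pairwise non-isomorphic simple $(k[U],D)$-bimodules with endomorphism ring $k$. So a non-zero ideal of $Q$ contains some $hD$, and hence a unit. For the second claim we may assume that the $b_i$ are linearly independent over $k$ and that each lies in some $hD$. By Jacobson's density theorem, some operator $b\mapsto\sum_l\gamma_lbd_l$ with $\gamma_l\in U$ and $d_l\in D$ fixes $b_1$ and kills the other $b_i$. Hence $a_1b_1=0$, so $a_1=0$. The same holds for every $a_i$.

(b) It is enough to separate the two signs of one variable, and then the two orders of two variables, the other variables being fixed.

Suppose that $\sum a_igb_i=\sum a_i'g^{-1}b_i'$ on $U$. As $Q$ is finite dimensional over $D$, there are distinct $\gamma_l\in U$ and $d_l\in D$, not all zero, with $\sum_l\gamma_lb_id_l=0$ for every $i$. Replace $g$ by $g\gamma_l$, multiply by $d_l$ and sum. By (a),
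\[\Bigl(\sum a_i'\otimes b_i'\Bigr)\Bigl(\sum\gamma_l^{-1}\otimes d_l\Bigr)=0.\]
The ring $D\otimes_kD$ is simple, since $D$ has centre $k$. So it embeds in the skewfield of fractions of $k[[U\times U]]$ and is a domain. As $Q\otimes_kQ$ is free over it, $\sum a_i'\otimes b_i'=0$.

For the orders we may take both signs positive. Suppose that $\sum ag_1bg_2c=\sum a'g_2b'g_1c'$, with indices suppressed. By (a),
\[\sum a\otimes bg_2c=\sum a'g_2b'\otimes c'.\]
The common value lies in the tensor product of the $k$-spans of the $a$ and of the $c'$, which is a finite set. By continuity, the left side is unchanged under $g_2\mapsto g_2\gamma$ for some $1\neq\gamma\in U$. By (a) again, $\sum a\otimes b\otimes(\gamma-1)c=0$. Since $\gamma-1$ is a unit, $\sum a\otimes b\otimes c=0$.
\end{proof}

\subsection{A group of linear maps}\label{Wong}
Let $V=T\otimes_{\Zp}k$, and let $G$ act diagonally on the left of the right $Q$-module $V\otimes_kQ$. Let $W$ and $W'$ be right $Q$-modules of the same finite dimension $r$ over $D$. Suppose that we are given $Q$-linear maps
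\[s_\sigma:W\to V\otimes Q,\qquad t_\sigma:V\otimes Q\to W',\]
indexed by the elements $\sigma$ of a $G$-set, such that
\begin{itemize}
\item $s_{g\sigma}=gs_\sigma$ for $g\in G$, and $t_{g\sigma}=t_\sigma g^{-1}$ for $g\in U$;
\item the $s_\sigma$ have zero common kernel, and the images of the $t_\sigma$ span $W'$.
\end{itemize}
Let $\cB\subseteq\Hom_Q(W,W')$ be the additive group generated by all $t_\tau s_\sigma-t_\sigma s_\tau$. It contains $t_\tau ys_\sigma-t_\sigma y^*s_\tau$ for every $y\in\Fp[U]$.

\begin{lem}
Let $x_1,\dots,x_n$ be endomorphisms of a finite dimensional $k$-space $\cA$. Let $\cC$ be the group of maps $\sum x_i\otimes\beta_i:\cA\otimes W\to\cA\otimes W'$ with $\beta_i\in\cB$, and let $\Theta\in\cC$ have maximal rank. Then there is a $D$-subspace $K\supseteq\ker\Theta$ such that $cK\subseteq\Theta K$ for all $c\in\cC$.
\end{lem}
\begin{proof}
Fix $D$-bases and regard all maps as matrices. In the obvious basis of $V\otimes Q$, an element $y\in\Fp[U]$ acts diagonally, with entries $h^{-1}yh$. By Lemma \ref{Val}, for each $c\in\cC$ there are therefore $c_m\in\cC$ with $y_m^{-1}c_m\to c$. In particular $c_m\to0$.

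Choose a $Q$-linear $\Gamma$ with $\Theta\Gamma\Theta=\Theta$ and $\Gamma\Theta\Gamma=\Gamma$. Put $K_0=\ker\Theta$ and $P=1-\Theta\Gamma$. We claim that
\begin{equation}\label{words}
P\,c^{(1)}\Gamma c^{(2)}\Gamma\cdots\Gamma c^{(j)}|_{K_0}=0\qquad\mbox{for all }j\geq1\mbox{ and }c^{(l)}\in\cC.
\end{equation}
We use induction on $j$. For large $m$ the map $1+\Gamma c_m$ is invertible, and it identifies $\ker(\Theta+c_m)$ with the kernel of $Pc_m(1+\Gamma c_m)^{-1}|_{K_0}$. By maximality of the rank, this last map is zero. Expand the inverse and discard the terms which vanish by induction, to get
\[Pc_m(\Gamma c_m)^{j-1}(1+\Gamma c_m)^{-1}|_{K_0}=0.\]
Multiply by $y_m^{-j}$ and let $m\to\infty$. Since $y_m$ is central modulo $J_m$, we obtain $Pc(\Gamma c)^{j-1}|_{K_0}=0$. By polarisation, the sum of the left side of (\ref{words}) over all orderings of the $c^{(l)}$ is zero. Now take
\[c^{(l)}=x_{i_l}\otimes(t_{\tau_l}g_ls_{\sigma_l}-t_{\sigma_l}g_l^{-1}s_{\tau_l}),\qquad g_l\in U.\]
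After composing with $Q$-linear maps from and to $Q$, this sum is a vanishing sum of monomials. By Proposition \ref{Ident}(b) each ordering contributes zero. These $c^{(l)}$ generate $\cC$, so (\ref{words}) follows.

Let $K$ be the span of the spaces $(\Gamma\cC)^jK_0$ for $j\geq0$. Then $PcK=0$, so $cK=\Theta\Gamma cK\subseteq\Theta K$.
\end{proof}

\subsection{A Littlewood--Offord inequality}\label{LO}
\begin{thm}
For every $n$ there is an open subset of $\Hom_D(W,W')^n$ which meets $\cB^n$ and has the following property. For every $(\beta_i)$ in it and every $C\in\Hom_D(W,W')$,
\[\#\Bigl\{a\in\{0,1\}^n:C+\sum a_i\beta_i\mbox{ is singular}\Bigr\}\leq r\binom n{\lfloor n/2\rfloor}.\]
\end{thm}
\begin{proof}
We first show that an element $\beta_0\in\cB$ of maximal rank is invertible. If not, choose $0\neq w\in\ker\beta_0$ and a non-zero $Q$-linear $\lambda:W'\to Q$ with $\lambda\beta_0=0$. Lemma \ref{Wong} with $\cA=k$ gives $\lambda\cB w=0$. By Proposition \ref{Ident}(b), $\lambda t_\tau gs_\sigma w=0$ for all $g\in U$. Let $V_1\subseteq V$ be the smallest $k$-subspace such that every $s_\sigma w$ lies in $V_1\otimes Q$. Proposition \ref{Ident}(a) shows that every $\lambda t_\tau$ kills $V_1\otimes Q$. But $V_1$ is non-zero and $G$-stable, so $V_1=V$. Hence $\lambda=0$, a contradiction.

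Now apply Lemma \ref{Wong} to $\cA=k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Since $x_i\otimes\beta_0\in\cC$,
\[\dim\sum_ix_iK\leq\dim\Theta K=\dim K-\dim\ker\Theta.\]
Order the basis $x^I\otimes w_l$ of $\cA\otimes W$ lexicographically, where $I\subseteq\{1,\dots,n\}$ and $(w_l)$ is a basis of $W$. If $x^I\otimes w_l$ is a leading term of $K$ and $i\notin I$, then $x_ix^I\otimes w_l$ is a leading term of $x_iK$. The subsets of $\{1,\dots,n\}$ can be partitioned into $\binom n{\lfloor n/2\rfloor}$ saturated chains. Moving each leading term one step up its chain loses only those at the top, so
\[\dim\ker\Theta\leq r\binom n{\lfloor n/2\rfloor}.\]
This inequality for $\Theta=\sum x_i\otimes\beta_i$ is an open condition on $(\beta_i)$.

Finally, let $(\beta_i)$ satisfy this condition. Let $C+\sum x_i\beta_i$ act on the $W$-valued functions on $\{0,1\}^n$, where $x_i$ now denotes a coordinate function. The dimension of its kernel is at least the number of singular vertices. For the filtration by polynomial degree, its leading part is $\Theta$. So its kernel has dimension at most $\dim\ker\Theta$.
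\end{proof}

\section{Twisting at one central character}

\subsection{The Selmer module}\label{Sel}
Fix a family $\cF$ and a character $\delta:\Delta\to\Zp^\times$. The ring $\Lambda=\cO[[G]]\otimes_{\cO[\Delta],\delta}\cO$ is free of rank $n_0$ over $\cO[[G_0]]$. For $\chi\in\cF$, let $\T=\T_\chi$ be the right $\Lambda$-module $T\otimes_{\Zp}\Lambda$ with the Galois action
\[\sigma(t\otimes a)=\zeta^{\chi(\sigma)}\,\sigma t\otimes\sigma a.\]
For $v\in S$ the $G_v$-module $\T$ does not depend on $\chi$. For $v\mid p$, ordinarity gives a $G_v$-stable saturated submodule $T_v^+\subset T$ of rank $\dim A$ such that inertia acts on $T/T_v^+$ through a finite group. It induces a submodule $\T^+_v$ of $\T$, with quotient $\T_v^-$.

Let $\Sigma$ consist of $S$ and finitely many non-exceptional primes, including those at which $\chi$ ramifies. Let $G_\Sigma=\Gal(F_\Sigma/F)$ be the Galois group unramified outside $\Sigma$. Our modules are induced from the totally complex field $F^\dagger$, so their Tate cohomology at infinite places vanishes. The standard theorems on perfectness, base change, Euler characteristics and duality \cite[\S1.6]{FK}, \cite{LS} therefore apply for every $p$.

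Let $\mathcal L_v=H^1(F_v,\T)$ for $v\nmid p$, and let $\mathcal L_v$ be the image of $H^1(F_v,\T_v^+)$ for $v\mid p$. Put
\[X_\chi^\delta=\coker\Bigl(\bigoplus_{v\in\Sigma}\mathcal L_v\to H^2_c(G_\Sigma,\T)\Bigr).\]
Over $F_\infty$ the Kummer condition is zero away from $p$, and above $p$ it is the condition defined by the ordinary filtration \cite[Proposition 4.3]{CG}. So Shapiro's lemma and Poitou--Tate duality give
\begin{equation}\label{dec}
X_\chi[1/p]\cong\bigoplus_\delta X_\chi^\delta[1/p].
\end{equation}
Sans serif letters will denote localisation at $\fS$. Thus $\sX_\chi=(X_\chi^\delta)_\fS$, while $\sC$ and $\sH$ stand for localised continuous cochains and cohomology.

\begin{lem}
\begin{enumerate}[{(}a{)}]
\item If $v\nmid p$ is finite, then $H^0(F_v,\T)=0$ and every $H^i(F_v,\T)$ is torsion.
\item If $v\in\Sigma\setminus S$, then $\sC(G_v,\T)$ is acyclic. If $v\mid p$, then $\sC(G_v,\T_v^\pm)$ is quasi-isomorphic to a free $R$-module of rank $[F_v:\Qp]\,n_0\dim A$ in degree $1$.
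\item Let $f\in\cO[z]$ be zero or distinguished. Then restriction embeds $H^1(G_\Sigma,\T/f)$ in $\Hom(\Gal(F_\Sigma/L_\chi F_\infty),\T/f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $\mu_{p^\infty}\subset F_\infty$, some $\gamma\in G_v$ maps to a non-trivial element of $G_0$. Then $\gamma-1$ is injective on $\T/\pi$, and so on $\T$ and $\T(-1)$. Apply local duality and the local Euler characteristic formula.

(b) In both cases $G_v$ has infinite image in $G/Z$; for $v\mid p$ this follows from the action of inertia on $T_v^+$ and $T/T_v^+$. So we may take $\gamma$ with non-trivial component in $U$. Then $\gamma-1$ is invertible on $(\T/(\pi,z))_\fS$. This proves the assertions modulo $(\pi,z)$, and Nakayama's lemma for perfect complexes over $R$ does the rest.

(c) The group $U_3=U^p$ lifts to a normal subgroup of $\Gal(L_\chi F_\infty/F)$. As a module over it, $\T/f$ is a product of copies of $\Zp[[U_3]]$. Since $U_3$ is a Poincar\'e duality group of dimension at least $3$, its $H^0$ and $H^1$ on this module vanish. Now use inflation and restriction.
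\end{proof}

\subsection{A Selmer complex}\label{Complex}
Fix a point $\psi$ for the rest of this section. Put $\T_\psi=\T\otimes_\psi\cO'$ and
\[M=\T_\psi/\varpi=V\otimes_k\Omega,\]
where $\Omega$ is formed using the reduction of $\delta$. For finite $v\in S$, let $\mathcal L_{v,\psi}\subseteq\sH^1(F_v,\T_\psi)$ be the $R_\psi$-span of the image of $\mathcal L_v$. Let $\overline{\mathcal L}_{v,\psi}$ be its saturation, that is, the set of classes with a $p$-power multiple in $\mathcal L_{v,\psi}$.

Let $P_v\subseteq\sC(G_v,\T_\psi)$ be the subcomplex consisting of all $0$-cochains and of the $1$-cocycles with class in $\overline{\mathcal L}_{v,\psi}$. The quotient by $P_v$ has no $\varpi$-torsion. At infinite places we use the acyclic Tate complexes, with $P_v=0$. Define
\[C_\chi^i=\sC^i(G_\Sigma,\T_\psi)\oplus\bigoplus_{v\in S}\sC^{i-1}(G_v,\T_\psi)/P_v^{i-1},\qquad d_\chi(x,(x_v))=(dx,(x|_{G_v}-dx_v)).\]
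Suppose that we add a non-exceptional prime to $\Sigma$. By Lemma \ref{Sel}(b) and its proof, both the full and the unramified local complexes there are acyclic. So inflation is a quasi-isomorphism, and we use it to identify the cohomology for different $\Sigma$.

\begin{lem}
\begin{enumerate}[{(}a{)}]
\item There is an exact sequence
\[\bigoplus_{v\in S}\overline{\mathcal L}_{v,\psi}/\mathcal L_{v,\psi}\to\sX_\chi\otimes_RR_\psi\to H^2(C_\chi)\to0.\]
\item $H^1(C_\chi/\varpi)$ embeds in $\sH^1(G_S,M)$, and $H^2(C_\chi/\varpi)$ is a quotient of $\sH^2_c(G_S,M)$.
\item Over $R_\psi$, the complex $C_\chi$ is quasi-isomorphic to a finite sum of complexes $R_\psi\xrightarrow{\varpi^m}R_\psi$ in degrees $1$ and $2$, where $1\leq m\leq\infty$ and $\varpi^\infty=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The groups $H^3_c$ are finitely generated over $\Zp$, so they vanish after localisation. Hence $\sH^2_c$ commutes with base change over $\cO[[z]]$. Parts (a) and (b) now follow from the long exact sequences, because $P_v$ contains all $0$-cochains and no non-zero $2$-cochains.

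The same sequences show that $C_\chi/\varpi$ has cohomology only in degrees $1$ and $2$. Since $R_\psi$ is a discrete valuation ring, (c) follows once we know that the Euler characteristic is zero. The global term contributes $[F:\Q]\,n_0\dim A$. By Lemma \ref{Sel}(b), $\mathcal L_{v,\psi}$ is already saturated for $v\mid p$, and these places cancel the global term.

For finite $v\nmid p$, extend scalars to $\cO'$ and put $f=z-\psi(z)$. Then
\[\sH^0(F_v,\T_\psi)=\sH^1(F_v,\T)[f]\quad\mbox{and}\quad\mathcal L_{v,\psi}=\sH^1(F_v,\T)/f.\]
These have equal rank, since $\sH^1(F_v,\T)$ is torsion. So $P_v$ and $\sC(G_v,\T_\psi)$ both contribute zero.
\end{proof}

\subsection{The first order variation}\label{Bock}
The complex $C_\chi/\pi$ does not depend on $\chi\in\cF$. Neither do the right $Q$-modules
\begin{align*}
W&=\mathrm{im}\bigl(H^1(C_\chi/\pi)\to H^1(C_\chi/\varpi)\bigr),\\
W'&=H^2(C_\chi/\varpi)\big/\ker\bigl(H^2(C_\chi/\varpi)\xrightarrow{\pi/\varpi}H^2(C_\chi/\pi)\bigr).
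\end{align*}
Represent $w\in W$ by $x\in C^1_\chi$ with $d_\chi x\in\pi C_\chi^2$, and let $B_\chi(w)\in W'$ be the class of $\pi^{-1}d_\chi x$. Let $\cF_0$ be the family containing $0$; it is a group, and $\cF$ is a coset of it. For $\eta\in\cF_0$, let $\beta(\eta):W\to W'$ send the class of a global cocycle $w$ to the class of $(\eta\cup w,0)$.

\begin{lem}
The spaces $W$ and $W'$ have the same dimension $r$ over $D$, and $B_\chi$ is well defined. It is invertible if and only if $\pi H^2(C_\chi)=0$. Moreover $B_{\chi+\eta}=B_\chi+\beta(\eta)$.
\end{lem}
\begin{proof}
Let $\pi\cO'=\varpi^e\cO'$ and use Lemma \ref{Complex}(c). A summand with $m<e$ contributes nothing to $W$ or $W'$. A summand with $m\geq e$ contributes a line to each, and $B_\chi$ is non-zero on this line exactly when $m=e$. For the last claim, $\zeta^a\equiv1+a\pi\pmod{\pi^2}$ gives
\[(d_{\chi+\eta}-d_\chi)(x,(x_v))\equiv\pi\,(\eta\cup x,0)\pmod{\pi\varpi}.\qedhere\]
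\end{proof}

\subsection{Reciprocity}\label{Rec}
Fix a generator of $\mu_p$. Let $M^*=\Hom_\Omega(M,\Omega)(1)$, with the pairing $\langle m,m^*\rangle=m^*(m)$. Poitou--Tate duality identifies $\sH^1(G_S,M^*)$ with $\Hom_Q(\sH_c^2(G_S,M),Q)$. By Lemma \ref{Complex}(b), we may therefore view each $w\in W$ as a cocycle on $G_S$ with values in $M$, and each $\lambda\in\Hom_Q(W',Q)$ as one with values in $M^*$, after clearing denominators.

Let $\mathcal N=\Gal(F_S/F_\infty)$. For $\sigma\in\mathcal N^{\rm ab}$ define $s_\sigma$ and $t_\sigma$ by
\[s_\sigma(w)=w(\sigma),\qquad\lambda\circ t_\sigma=\langle\,\cdot\,,\lambda(\sigma)\rangle.\]
The proof of Lemma \ref{Sel}(c) shows that restriction to $\mathcal N$ is injective on $H^1(G_S,M)$ and on $H^1(G_S,M^*)$. So these maps satisfy the conditions of \S\ref{Wong}, and they define a group $\cB$.

\begin{prop}
Let $\mathcal U$ be a neighbourhood in $\Hom_D(W,W')$ of an element of $\cB$. There are sets $\mathcal P_0,\mathcal P_1$ of non-exceptional primes split in $F'$, each defined by a non-empty Chebotarev condition, and for each set a choice of the characters $\eta_\fl$, such that
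\[\beta(\eta_{\fl_1})-\beta(\eta_{\fl_0})\in\mathcal U\qquad\mbox{for all }\fl_0\in\mathcal P_0,\ \fl_1\in\mathcal P_1.\]
\end{prop}
\begin{proof}
Take $w$ and $\lambda$ as above. For finite $v\in S$ the restriction of $w$ comes from $P_v/\varpi$, so its boundary in $\sH^2_c(G_S,M)$ is killed by $\lambda$. Thus all local invariants of $w\cup\lambda\in H^2(G_S,\mu_p)\otimes\Omega$ vanish. As $\cO_{F,S}$ has class number one, $w\cup\lambda=du$ for a continuous cochain $u:G_S\to\Omega(1)$.

Let $\fl$ be non-exceptional and split in $F'$, with a Frobenius element $\phi\in G_S$. On $G_\fl$ we have $w=dm$, where $m=(\phi-1)^{-1}w(\phi)\in V\otimes Q$. So $(\eta_\fl\cup w,0)$ lifts to a compactly supported cocycle for $S\cup\{\fl\}$, with component $-\eta_\fl\cup m$ at $\fl$. Take its cup product with $\lambda$ and add the coboundary of $(\eta_\fl\cup u,0)$. The global component becomes zero. The components in $S$ are also zero, since $\eta_\fl$ vanishes there. Hence
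\[\lambda(\beta(\eta_\fl)w)=\pm\inv_\fl\bigl(\eta_\fl\cup(u-m\cup\lambda)\bigr).\]
Here $u-m\cup\lambda$ is an unramified homomorphism on $G_\fl$. By local class field theory we can rescale $\eta_\fl$, independently of $w$ and $\lambda$, so that
\[\lambda(\beta(\eta_\fl)w)=b(\phi):=u(\phi)-\langle(\phi-1)^{-1}w(\phi),\lambda(\phi)\rangle.\]

Choose $\phi_0\in G_S$ which fixes $F'$ and maps to a non-trivial element of $U$. Let $\kappa$ be a product of commutators in $\mathcal N$. Then $\kappa$ fixes $F'$, and $w(\kappa)=0$ and $\lambda(\kappa)=0$. The equation $du=w\cup\lambda$ shows that $u$ is additive on such $\kappa$, that $b(\phi_0\kappa)=b(\phi_0)+u(\kappa)$, and that
\[u(\sigma\tau\sigma^{-1}\tau^{-1})=\lambda\bigl((t_\sigma s_\tau-t_\tau s_\sigma)w\bigr)\qquad(\sigma,\tau\in\mathcal N).\]
So for each $\beta\in\cB$ there is a $\kappa$ with $b(\phi_0\kappa)-b(\phi_0)=\lambda(\beta w)$ for all $w$ and $\lambda$. Finitely many pairs $(w,\lambda)$ give all the matrix entries, and each function $b$ is continuous near $\phi_0$ and $\phi_0\kappa$. Let $\mathcal P_0$ and $\mathcal P_1$ consist of the primes having a Frobenius element close enough to $\phi_0$ and to $\phi_0\kappa$ respectively.
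\end{proof}

\subsection{Almost all twists}\label{Point}
\begin{thm}
For almost all $\chi\in\cF$ we have $\pi H^2(C_\chi)=0$.
\end{thm}
\begin{proof}
Let $\mathcal E$ be the set of $\chi\in\cF$ for which $B_\chi$ is singular. Fix $n$ and put $\epsilon=r\binom n{\lfloor n/2\rfloor}2^{-n}$; we may assume that $r>0$. Theorem \ref{LO}, Lemma \ref{Bock} and Proposition \ref{Rec} give Chebotarev sets $\mathcal P_{i,0},\mathcal P_{i,1}$ for $1\leq i\leq n$ with the following property:
\begin{itemize}
\item[$(*)$] for any $\fl_{i,a}\in\mathcal P_{i,a}$ and any $\chi'\in\cF$, at most $\epsilon2^n$ vectors $(a_i)\in\{0,1\}^n$ satisfy $\chi'+\sum_i\eta_{\fl_{i,a_i}}\in\mathcal E$.
\end{itemize}

For each $i$ choose a finite set $I_i$ of pairs in $\mathcal P_{i,0}\times\mathcal P_{i,1}$, all the primes involved being distinct. By the Chebotarev density theorem we can arrange that for each pair $j$ there is a number $N_j$ such that both its primes satisfy
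\[N_j\leq\N\fl<\N\fl+p\leq(1+\tfrac1{2n})N_j,\]
and that each $m_i=2\sum_{j\in I_i}1/N_j$ is as large as we like.

Let $\omega_i(\chi)$ count the primes $\fl$ occurring in $I_i$ at which $\chi-\eta_\fl$ is unramified. By Lemma \ref{Count}(b), its limiting mean is at least $m_i/(1+\frac1{2n})$ and its limiting variance is at most $m_i$. For large $m_i$, Chebyshev's inequality gives $\omega_i\geq m_i/(1+\frac1n)$ for all $i$ outside a set of density at most $\epsilon$. Outside this set, $\prod\omega_i\geq\frac13\prod m_i$.

The product $\prod\omega_i(\chi)$ counts choices of a pair $j_i\in I_i$ and a suitable prime in it, for each $i$. Subtracting the corresponding $\eta_\fl$ from $\chi\in\cX(x)$ leaves a character $\chi'\in\cX(x/\prod N_{j_i})$. So by $(*)$,
\[\sum_{\chi\in\mathcal E\cap\cX(x)}\prod_i\omega_i(\chi)\leq\epsilon2^n\sum_{(j_i)}\Bigl|\cX\Bigl(x\big/\prod_iN_{j_i}\Bigr)\Bigr|\sim\epsilon\,|\cX(x)|\prod_im_i.\]
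Hence $\mathcal E$ has upper density at most $4\epsilon$. Now let $n\to\infty$.
\end{proof}

\section{Central torsion}

\subsection{All central characters at once}\label{All}
We keep $\cF$ and $\delta$ fixed and let the point vary.

\begin{prop}
For almost all $\chi\in\cF$, the module $\sX_\chi/f\sX_\chi$ has finite length for every irreducible distinguished $f\in\cO[z]$, and $\ell(\sX_\chi/z\sX_\chi)$ is bounded independently of $\chi$.
\end{prop}
\begin{proof}
The module $\overline\sX=\sX_\chi/\pi\sX_\chi$ is the quotient of $\sH^2_c(G_S,\T/\pi)$ by the span of the images of the $\mathcal L_v$ for $v\in S$. So it does not depend on $\chi$. Write it as the sum of $(R/\pi R)^\rho$ and a module of finite length $c_0$. By Theorem \ref{Point} and Lemma \ref{Complex}(a), for each point $\psi$ almost all $\chi$ satisfy
\begin{equation}\label{bound}
\ell(\sX_\chi\otimes R_\psi)\leq c(\psi):=\ell(\overline\sX\otimes R_\psi)+\sum_{v\in S}\ell(\overline{\mathcal L}_{v,\psi}/\mathcal L_{v,\psi}).
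\end{equation}
Taking $\psi(z)=0$ gives the last assertion.

Next take for $\psi$ the quotient map by the Eisenstein polynomial $\theta=z^e-\pi$. The terms with $v\mid p$ in (\ref{bound}) are zero. For $v\nmid p$ we have $\sH^1(F_v,\T_\psi)/\mathcal L_{v,\psi}\cong\sH^2(F_v,\T)[\theta]$. So $\overline{\mathcal L}_{v,\psi}/\mathcal L_{v,\psi}$ embeds in the largest finite length submodule of the Noetherian module $\sH^2(F_v,\T)$. Thus $c(\psi)\leq\rho e+c$ for some $c\geq c_0$ independent of $e$. Fix $e>c$. By Lemma \ref{Local}, for almost all $\chi$ the proposition holds for every $f$ of degree greater than $c$.

The roots of the remaining $f$ lie in a single ring $\cO'$, since a $p$-adic field has finitely many extensions of each degree. Suppose that (\ref{bound}) holds at an $\cO'$-valued point $\psi$, and that $\psi'\equiv\psi\pmod{\varpi^{c(\psi)+1}}$. Then $(\sX_\chi\otimes R_{\psi'})/\varpi^{c(\psi)+1}$ has length at most $c(\psi)$. So $\sX_\chi\otimes R_{\psi'}$ has no free summand and is killed by a power of $p$. Finitely many of these discs cover the compact set $\varpi\cO'$. Hence for almost all $\chi$, each remaining $\sX_\chi/f\sX_\chi$ is killed by a power of $p$, and so has finite length.
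\end{proof}

\subsection{Proposition}\label{Free}
\emph{If $\chi$ satisfies the conclusion of Proposition \ref{All}, then $X_\chi^\delta$ is torsion, and $X_\chi^\delta[f]=0$ for every irreducible distinguished $f\in\cO[z]$.}
\begin{proof}
A non-zero map $\sX_\chi\to R$, divided by a suitable power of $z$, would induce a non-zero map from the finite length module $\sX_\chi/z\sX_\chi$ to $R/zR$. There is no such map, so $X_\chi^\delta$ is torsion. Consider the unlocalised complex
\[E=\mathrm{Cone}\Bigl(C(G_\Sigma,\T)\to\bigoplus_{v\mid p}C(G_v,\T_v^-)\Bigr)[-1].\]
It has Euler characteristic zero, and there is an exact sequence
\begin{equation}\label{rel}
0\to X_\chi^\delta\to H^2(E)\to\bigoplus_{v\mid p}H^2(F_v,\T_v^+)\oplus\bigoplus_{v\in\Sigma,\ v\nmid p}H^2(F_v,\T).
\end{equation}
By Lemma \ref{Sel}, $H^i(E)$ is torsion for $i\neq1$, and hence also for $i=1$.

The groups $H^0(F_v,\T_v^-)$ and $H^0(F_v,\T_v^-/f)$ vanish, by Lemma \ref{Sel}(b). So $H^1(E)$ and $H^1(E/f)$ embed in the corresponding global groups. By Lemma \ref{Sel}(c) they are torsionfree over $\Lambda_{G_0}$ and $\Lambda_U$ respectively. Thus $H^1(E)=0$, and
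\[X_\chi^\delta[f]\subseteq H^2(E)[f]\cong H^1(E/f)\]
is torsionfree over $\Lambda_U$. On the other hand $\sX_\chi[f]$ has finite length by \S\ref{Local}, so $X_\chi^\delta[f]$ has rank zero over $\Lambda_U$. It is therefore zero.
\end{proof}

\subsection{The size of the module}\label{Size}
Let $\fn$ be the maximal ideal of $\Lambda_0=\cO[[G_0]]$. The associated graded ring is a polynomial ring in $d+1$ variables. For a finitely generated torsion module $N$, define $\mult(N)$ by
\[\ell(N/N\fn^j)=\mult(N)\,j^d/d!+O(j^{d-1}).\]
This multiplicity is additive, and it vanishes on pseudo-null modules \cite{V}. Choose $\delta$ so that $\overline\T=\T/\T\fn$ is induced from the $G_{F^\dagger}$-module $\mu_p^{2\dim A}$. This is possible because $G_{F^\dagger}$ acts on $T/pT$ and on $\mu_p$ through characters of $\Delta$. Let $\omega(\chi)$ be the number of primes outside $S$ at which $\chi$ ramifies.

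\begin{prop}
For almost all $\chi\in\cF$, the $p$-torsionfree quotient of $X_\chi^\delta$ has multiplicity at least $\omega(\chi)-O(1)$.
\end{prop}
\begin{proof}
Take $\chi$ as in Proposition \ref{All}, and take $\Sigma$ minimal. Let $E'=\mathrm{Cone}(E\to C(G_{v_0},\T))[-1]$. By Poitou--Tate duality, $H^2(G_\Sigma,\overline\T)$ maps onto the sum of the local $H^2$ at all places of $\Sigma$ other than $v_1$. Hence the reduction of $E'$ modulo $\fn$ has cohomology only in degrees $1$ and $2$. Its $H^2$ maps onto $\bigoplus_{\fl\in\Sigma\setminus S}H^2(F_\fl,\overline\T)$, in which every summand is non-zero.

So $H^2(E')$ is presented by a square matrix with entries in $\fn$, of size $a\geq\omega(\chi)$. Its quotient by $\fn^j$ has length at least $a\,\ell(\Lambda_0/\fn^j)-a\,\ell(\Lambda_0/\fn^{j-1})$. Thus $\mult H^2(E')\geq a$.

For $\fl\in\Sigma\setminus S$ the module $H^2(F_\fl,\T)$ is killed by $\pi$ and is $\fS$-torsion, so it has multiplicity zero. The local terms at $S$ are torsion and do not depend on $\chi$. By (\ref{rel}), $\mult X_\chi^\delta\geq\omega(\chi)-O(1)$.

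Finally, on $\pi$-primary modules the additive functions $\mult(N)$ and $h_z(N_\fS)$ agree, since both give the rank of a $\Lambda_0/\pi$-module. So the $p$-primary submodule of $X_\chi^\delta$ has multiplicity at most $h_z(\sX_\chi)\leq\ell(\sX_\chi/z\sX_\chi)=O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Proof}
By Lemma \ref{Count}(a) we may work in one family. There are finitely many $\delta$, so part (a) follows from (\ref{dec}) and Proposition \ref{Free}. By Weierstrass preparation, so does the torsionfreeness in part (b). Lemma \ref{Count}(b) shows that $\omega(\chi)$ exceeds any given bound for almost all $\chi$. Hence $Y_\chi$ is not pseudo-null, by Proposition \ref{Size}.

In part (c), $U$ is an open torsionfree subgroup of $\SL_2(\Zp)$. Let $Y'$ be the quotient of $Y_\chi$ by its largest pseudo-null submodule. If $0\neq f\in\Lambda_{Z_0}$ and $y\in Y_\chi$, then $y$ and $fy$ generate isomorphic submodules. So $Y'$ is still torsionfree over $\Lambda_{Z_0}$.

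By \cite[Theorem 1.3]{A}, a finitely generated torsion $\Lambda_{G_0}$-module with no $\Lambda_{Z_0}$-torsion and no non-zero pseudo-null submodule has completely faithful image under $q$. That theorem is stated for $p\geq5$. As explained in \cite[\S4.2]{A}, this hypothesis serves only to ensure that $K[[U]]$ has no non-trivial reflexive two-sided ideal when $K$ is a field of characteristic $p$. For open torsionfree subgroups of $\SL_2(\Zp)$ this holds for all $p$, by \cite[Theorem C and \S0.7]{AWZ}. Hence $q(Y_\chi)=q(Y')$ is completely faithful. \qed

\subsection{Proof of Corollary \ref{Ranks}}
Let $G'$ be an open subgroup of $G_0$, with fixed field $K$. The kernel of the map from $A^\chi(K)\otimes\Qp/\Zp$ to the Selmer group over $F_\infty$ lies in $H^1(G',A^\chi(F_\infty)[p^\infty])$. This group has bounded corank, because $G'$ is generated by $d$ elements. Therefore
\[\rank A^\chi(K)\leq\rank_{\Zp}(Y_\chi)_{G'}+O(1).\]
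If $H$ is uniform and $N$ is a finitely generated torsion $\Lambda_H$-module, then $N_{H^{p^n}}$ has $\Zp$-rank $O(p^{(\dim H-1)n})$ \cite[Theorem 1.10 and its correction]{H}. For almost all $\chi$ this applies to $Y_\chi$ with $H=G_0$. By Proposition \ref{All} it also applies to $Y_\chi/zY_\chi$ with $H=U$. It remains to note that $G_0^{p^n}$ fixes $F_n$ and $U^{p^n}Z_0$ fixes $K_n$. \qed

\end{document}
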